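\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\T}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
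\newcommand{\smod}{\mbox{-}\underline{\mathrm{mod}}}

\begin{document}

\title[Linear equivalences of triangulated categories]{Linear equivalences of triangulated categories\\ and the Calabi-Yau property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a linear equivalence between Hom-finite algebraic triangulated categories is automatically a triangle equivalence, provided that one of them has no isolated objects and has a Serre functor satisfying a nilpotence condition. The condition holds for blocks of finite groups, and more generally for self-injective algebras with finitely generated cohomology. Hence, outside Loewy length two, every stable equivalence starting from such an algebra is a triangle equivalence, and preserves Tate cohomology rings and the Calabi-Yau property. The condition also holds for derived categories of smooth projective varieties. It cannot be omitted: we give a symmetric algebra stably equivalent to an algebra whose stable category is not Calabi-Yau, although all its objects are. This settles two questions of Cibils and Zhang.
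\end{abstract}

\maketitle

\section{\bf Introduction}

The Calabi-Yau (CY) property compares two functors of different origin. The Serre functor ([BK], [RV]) belongs to the underlying linear category, whereas the shift is part of the triangulation. The difference matters in representation theory, since a stable equivalence between self-injective algebras is by definition only a linear equivalence of stable categories. Outside Loewy length two it commutes with the syzygy functor $\Om$ on objects ([ARS], X.1), and from this Cibils and Zhang [CZ] deduced that it preserves CY modules. They left two questions open. Does a stable equivalence preserve the CY property of the stable category ([CZ], end of 3.2)? Is a category CY as soon as all its objects are $d$-th CY objects for one $d$ ([CZ], Remark 3.6)?

As they point out, the obstacle to the first question is the lack of a \emph{natural} isomorphism relating the equivalence to $\Om$. So the underlying problem is whether a linear category determines its triangulation. For categories with finitely many indecomposables this is well understood through the work of Amiot [Am], Keller [Ke] and Muro [Mu]; over a perfect field Muro even proves that the enhancement is unique. Beyond finiteness, Hanihara [Han] showed that shifts and cones are determined as objects if there is no semisimple part. By tilting theory he deduced that an algebraic triangulated category which is additively equivalent to a Krull-Schmidt category $K^b(\operatorname{proj}A)$, with $A$ having no simple factor, admits some triangle equivalence to it. These results do not reach stable categories of infinite representation type.

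\vskip10pt

Our main aim is to show that, for a large class of categories, exactness is automatic for \emph{every} linear equivalence. We call a category with Serre functor $S$ \emph{Serre nilpotent} if, for each object $X$ and each $m\ge1$, all sufficiently long chains of radical morphisms
$$X\longrightarrow S^mX\longrightarrow S^{2m}X\longrightarrow\cdots$$
have composite zero. Theorem 4.1 states that, over a perfect field, any linear equivalence from a Serre nilpotent algebraic triangulated category without isolated objects to any algebraic triangulated category is a triangle equivalence. The proof compares functorial resolutions attached to the two triangulations (\S3). The obstruction to naturality is a trace, and we make it vanish by means of filtrations (\S4).

The condition is verified in \S5. It holds for the stable category of every self-injective algebra with finitely generated cohomology. Thus, outside Loewy length two, every stable equivalence between a block of a finite group or finite group scheme and an arbitrary self-injective algebra is a triangle equivalence (Theorem 5.3). In particular the first question has a positive answer for these algebras, in any representation type. The condition also holds for smooth projective varieties of positive dimension, so that exactness can be deleted from the hypotheses of Orlov's representability theorem for equivalences (Corollary 5.4).

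Finally we show that some hypothesis is necessary (\S6). In characteristic two we construct stably equivalent self-injective algebras of dimension $70$ such that the first is symmetric, while the stable category of the second is not CY although all its non-zero objects are $(-1)$-th CY. In full generality both questions therefore have a negative answer.

\vskip10pt

\section{\bf Notation and background}

\subsection{} Throughout, $k$ is a perfect field, $D=\Hom_k(-,k)$, and categories and functors are $k$-linear. We denote by $\T$ an essentially small Hom-finite Krull-Schmidt triangulated category with Serre functor $S$. Following [CZ], a non-zero object $X$ is a \emph{$d$-th CY object} if $SX\cong X[d]$, and $\T$ is \emph{CY} if $S\cong[d]$ as functors for some $d\in\mathbb Z$.

We put $\Om=[-1]$ and write distinguished triangles in the form
\begin{equation}\label{tri}
\Om Z\stackrel u\longrightarrow X\stackrel f\longrightarrow Y\stackrel g\longrightarrow Z.
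\end{equation}
A triangulated category is \emph{algebraic} if it is triangle equivalent to the stable category of a small Frobenius exact $k$-category ([Hap]). There the triangles come from the conflations $X\to Y\to Z$, and $u$ is induced by a morphism to this conflation from a conflation $\Om Z\to P\to Z$ with $P$ projective. We say that an equivalence $\Phi$ \emph{is a triangle equivalence} if some natural isomorphism $\Phi\Om\cong\Om\Phi$ makes it one.

A morphism in a Krull-Schmidt category is \emph{radical} if none of its components between indecomposable summands is invertible. An indecomposable $X\in\T$ is \emph{isolated} if every radical morphism ending in $X$ is zero. An object $X$ is \emph{$S$-periodic} if $S^nX\cong X$ for some $n\ge1$.

\subsection{} Let $\Mod\T$ be the category of contravariant functors from $\T$ to vector spaces, and $\cA$ the subcategory of finitely presented ones. It is a Hom-finite abelian category. The Yoneda embedding identifies $\T$ with the projective objects of $\cA$, and these are also the injective ones ([Fr]). Every autoequivalence of $\T$ extends to $\cA$, and we keep its name. The simple top of an indecomposable $X\in\T$ lies in $\cA$, because $\T$ has Auslander-Reiten triangles ([RV]). It is projective if and only if $X$ is isolated.

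Write $F\in\cA$ as the cokernel of $g$ in a triangle \eqref{tri}, with projection $q:Z\to F$. We obtain an exact sequence
\begin{equation}\label{heller}
0\longrightarrow\Om F\stackrel i\longrightarrow X\stackrel f\longrightarrow Y\stackrel g\longrightarrow Z\stackrel q\longrightarrow F\longrightarrow0,\qquad u=i\circ\Om q.
\end{equation}
Its class $\mu_F\in\Ext^3(F,\Om F)$ is independent of the choices and natural in $F$ (Heller [He]). Since $X,Y,Z$ are projective, a morphism $\varphi:\Om F\to G$ satisfies $\varphi_*\mu_F=0$ if and only if it factors through $i$. In particular $\mu_F\ne0$ unless $F$ is projective.

\subsection{} Serre duality provides linear forms $\tr_P:\Hom(P,SP)\to k$, $P\in\T$, with
\begin{equation}\label{cyc}
\tr_P(\beta\alpha)=\tr_Q(S\alpha\circ\beta)\qquad\text{for }\alpha:P\to Q,\ \beta:Q\to SP\text{ in }\T.
\end{equation}
The pairing $(\gamma,\delta)\mapsto\tr_P(\delta\gamma)$ on $\Hom(P,G)\times\Hom(G,SP)$ is perfect for $G\in\T$, hence for all $G\in\cA$ by taking presentations. Consequently a morphism $\varphi:G\to G'$ in $\cA$ is zero if and only if
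\begin{equation}\label{test}
\tr_P(\delta\varphi\gamma)=0\quad\text{for all }P\in\T,\ \gamma:P\to G,\ \delta:G'\to SP.
\end{equation}

\subsection{} Algebras are finite-dimensional, and modules over them are finite-dimensional left modules. For $A$ self-injective, the stable category $A\smod$ is algebraic with Serre functor $\Om\nu$, where $\nu$ is the Nakayama functor (see [CZ], 2.4). It has an isolated object exactly when some almost split sequence has projective middle term. This happens exactly when $A$ has a block of Loewy length two ([ARS], X.1).

\vskip10pt

\section{\bf Comparing two triangulations}

In this section the linear category $\T$ carries two algebraic triangulations, with desuspensions $\Om,\Om'$ and classes $\mu_F,\mu'_F$. We prepare the construction of a natural transformation $\Om\to\Om'$ taking $\mu$ to $\mu'$.

\subsection{} We first make \eqref{heller} functorial. The resulting extension of functors is a form of the canonical class in the third Hochschild cohomology, which is the basic tool of [BKS] and [Mu]; compare also [Am], \S8.

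\begin{lem}\label{res}
There are exact functors $N,N',Z':\cA\to\Mod\T$, a natural monomorphism $\iota:\Om\to N$, a natural transformation $v:N\to Z'$ with $v\iota=0$, and an exact sequence of functors
$$0\longrightarrow\Om'\longrightarrow N'\stackrel p\longrightarrow Z'\longrightarrow0,$$
such that the following hold for every $F\in\cA$.

$(i)$ The module $NF$ is projective.

$(ii)$ If $s:NF\to N'F$ satisfies $ps=v$, then the morphism $\eta(s):\Om F\to\Om'F$ induced by $s\iota$ satisfies $\eta(s)_*\mu_F=\mu'_F$.
\end{lem}

\begin{proof}
Realize the first triangulation on the stable category of a small Frobenius category $\cE$. Regard $F$ as an $\cE$-module and apply $-\otimes_\cE\T$ to its bar resolution. This gives a complex $C_\bullet F$ of projective $\T$-modules,
$$C_nF=\bigoplus_{X_0,\dots,X_n\in\cE}F(X_n)\otimes_k\cE(X_{n-1},X_n)\otimes_k\cdots\otimes_k\cE(X_0,X_1)\otimes_k\T(-,X_0),$$
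and each $C_n$ is an exact functor.

We may assume that \eqref{tri} comes from a conflation. Then
$$0\to\cE(-,X)\to\cE(-,Y)\to\cE(-,Z)\to F\to0$$
is another projective resolution over $\cE$. Hence $C_\bullet F$ is homotopy equivalent to the complex $X\to Y\to Z$ in degrees $2,1,0$. Its homology is $F$ in degree $0$, the kernel of $f$ in degree $2$, and zero otherwise. It follows that $H_2C_\bullet$ is an exact functor. The conflations $\Om Z\to P\to Z$ identify it with $\Om$ on $\T$, and therefore on $\cA$. By the definition of $u$, the resulting embedding $\Om F\to X$ is the morphism $i$ of \eqref{heller}.

Put $N=\operatorname{Coker}(C_3\to C_2)$. We get an exact sequence of functors
\begin{equation}\label{fun}
0\longrightarrow\Om\stackrel\iota\longrightarrow N\longrightarrow C_1\longrightarrow C_0\longrightarrow\operatorname{Id}\longrightarrow0
\end{equation}
whose value at $F$ represents $\mu_F$. Its other terms are exact functors, so $N$ is exact. The homotopy equivalence expresses the identity of $NF$ as the sum of a map factoring through $X$ and a map factoring through $C_1F$. This proves $(i)$.

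Construct $C'_\bullet$ and $N'$ from the second triangulation, and put $Z'=\operatorname{Ker}(C'_1\to C'_0)$. Each $C_n$ is a direct sum of functors $F\mapsto\Hom(Y,F)\otimes_k\T(-,X)$, so it is projective in the functor category. The identity therefore lifts to compatible natural transformations $C_0\to C_0'$ and $C_1\to C_1'$. They induce $v:N\to Z'$. Any $s$ as in $(ii)$ completes them to a morphism between the values at $F$ of \eqref{fun} and of its primed version, which gives $(ii)$.
\end{proof}

\subsection{} We call a morphism $s$ as in $(ii)$ a \emph{lifting} on $F$. Liftings exist by $(i)$, and they can be altered by arbitrary maps $NF\to\Om'F$. For $a\in\End F$ put
$$d_s(a)=N'(a)\,s-s\,N(a).$$
This map is killed by $p$, so it is a map $NF\to\Om'F$. The assignment $d_s$ is a derivation, and
\begin{equation}\label{defect}
d_s(a)\,\iota=\Om'(a)\,\eta(s)-\eta(s)\,\Om(a).
\end{equation}
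A lifting is \emph{adapted} to a subobject $U\subseteq F$ if $s(NU)\subseteq N'U$. Since $Z'$ is exact, $N'U\cap\Om'F=\Om'U$. Therefore, if $s$ is adapted to $U$ and $U'$, then
\begin{equation}\label{filt}
a(U)\subseteq U'\quad\Longrightarrow\quad d_s(a)(NU)\subseteq\Om'U'.
\end{equation}
A \emph{filtration} will mean a finite chain $F=F^0\supseteq F^1\supseteq\cdots\supseteq F^n=0$ in $\cA$, continued by zeros.

\begin{lem}\label{two}
Given two filtrations $U^\bullet$ and $V^\bullet$ of $F$, there is a lifting adapted to all the $U^i$ and all the $V^j$.
\end{lem}

\begin{proof}
Put $W^{i,j}=U^i\cap V^j$. As $N$ is exact with projective values, $N(W^{i+1,j}+W^{i,j+1})$ has a projective complement $Q^{i,j}$ in $NW^{i,j}$. By the modular law,
$$W^{i,j}/(W^{i+1,j}+W^{i,j+1})\cong(U^{i+1}+W^{i,j})/(U^{i+1}+W^{i,j+1}).$$
Hence $NU^i=NU^{i+1}\oplus\bigoplus_jQ^{i,j}$, and symmetrically $NV^j=NV^{j+1}\oplus\bigoplus_iQ^{i,j}$. In particular $NF=\bigoplus Q^{i,j}$. Define $s$ on $Q^{i,j}$ by lifting $v$ along the epimorphism $N'W^{i,j}\to Z'W^{i,j}$.
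\end{proof}

\subsection{} Consider the autoequivalence $L=\Om'^{-1}S\Om$ of $\cA$. A pair $\gamma:P\to\Om F$, $\delta:\Om'F\to SP$ with $P\in\T$ gives a morphism $S\gamma\circ\delta:\Om'F\to S\Om F$. Applying $\Om'^{-1}$ we obtain
$$x_{\gamma,\delta}:F\longrightarrow LF,$$
which factors through a projective object. The next lemma is an analogue of the fact that a strictly triangular matrix has trace zero.

\begin{lem}\label{trace}
Let $F^\bullet$ be a filtration of $F$ and $e\in\{0,1\}$. Suppose that $h:NF\to\Om'F$ and $\gamma,\delta$ satisfy
$$h(NF^j)\subseteq\Om'F^{j+e}\quad\text{and}\quad x_{\gamma,\delta}(F^{j+e})\subseteq LF^{j+1}\qquad\text{for all }j.$$
Then $\tr_P(\delta h\iota\gamma)=0$.
\end{lem}

\begin{proof}
Choose decompositions $NF^j=Q_j\oplus NF^{j+1}$. The projection of $NF=\bigoplus Q_j$ onto $Q_j$ kills $NF^{j+1}$, and $h$ maps $Q_j$ to $\Om'F^{j+e}$. So $h\iota$ is a sum over $j$ of composites
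$$\Om F\stackrel\rho\longrightarrow\Om(F/F^{j+1})\stackrel\alpha\longrightarrow Q_j\stackrel\beta\longrightarrow\Om'F^{j+e}\stackrel\kappa\longrightarrow\Om'F,$$
where $\rho$ and $\kappa$ are the canonical maps. Now $Q_j$ is a summand of a direct sum of representable functors, and the source of $\alpha$ is finitely generated. We may thus replace $Q_j$ by an object $Q\in\T$. By \eqref{cyc},
$$\tr_P(\delta\kappa\beta\alpha\rho\gamma)=\tr_Q\big(S\alpha\circ(S\rho\circ S\gamma\circ\delta\circ\kappa)\circ\beta\big).$$
The bracket vanishes by the hypothesis on $x_{\gamma,\delta}$.
\end{proof}

\vskip10pt

\section{\bf Serre nilpotent categories}

Here we prove that the triangulation of a Serre nilpotent category is determined by its linear structure.

\subsection{} We call $\T$ \emph{Serre nilpotent} if for every $X\in\T$ and every $m\ge1$ there is an $n$ such that each composite of radical morphisms
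$$X\longrightarrow S^mX\longrightarrow S^{2m}X\longrightarrow\cdots\longrightarrow S^{nm}X$$
is zero. This is a property of the linear category alone.

\begin{thm}\label{main}
Let $\T$ be a Hom-finite Krull-Schmidt algebraic triangulated category with a Serre functor over a perfect field $k$. Assume that $\T$ is Serre nilpotent and has no isolated objects. Then every $k$-linear equivalence from $\T$ to an algebraic triangulated $k$-category is a triangle equivalence.
\end{thm}

Transporting the triangulation of the target to $\T$, we are in the setting of \S3, and we must prove that the identity functor is a triangle equivalence. The hypotheses of the theorem stay in force until the end of 4.3.

\subsection{} Let $F$ be the top of an indecomposable $X\in\T$. It is not projective, so $\mu'_F\ne0$. Hence
\begin{equation}\label{simple}
\text{any }\varphi:\Om F\to\Om'F\text{ with }\varphi_*\mu_F=\mu_F'\text{ is an isomorphism,}
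\end{equation}
being a non-zero map between simple objects. Such a $\varphi$ exists by Lemma \ref{res}. Passing to projective covers we recover the known fact that $\Om X\cong\Om'X$. Since $S$ commutes with $\Om$, it follows that
\begin{equation}\label{LS}
LX\cong SX\qquad\text{for all }X\in\T.
\end{equation}
The heart of the proof is the following statement about a single object.

\begin{prop}\label{key}
Let $F=Q\oplus F'\in\cA$, where $Q\in\T$ satisfies $SQ\cong Q$, and no non-zero direct summand of $F'$ is an $S$-periodic object of $\T$. Then there is a lifting $s$ on $F$ such that
$$\Om'(a)\,\eta(s)=\eta(s)\,\Om(a)\qquad\text{for all }a\in\End F.$$
\end{prop}

\begin{proof}
Let $\cN$ be the space of morphisms $F\to LF$ which factor through a projective object and whose component $Q\to LQ$ is radical. By \eqref{LS}, the objects $Q\cong LQ$ have no indecomposable summand in common with $F'$ or $LF'$. Hence $\cN$ is stable under composition with $\End F$ and $\End LF$. By the \emph{product} of $x_1,\dots,x_n\in\cN$ we mean
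$$L^{n-1}(x_n)\circ\cdots\circ L(x_2)\circ x_1:F\longrightarrow L^nF.$$

\emph{Step 1. All sufficiently long products vanish.} Write $F=F_1\oplus\cdots\oplus F_r$ with indecomposable $F_i$, refining the given decomposition. We claim that a product of $r$ elements of $\cN$ is radical. If not, components of its factors form a chain of isomorphisms
$$F_{i_0}\to LF_{i_1}\to\cdots\to L^rF_{i_r}.$$
They factor through projectives, so all $F_{i_j}$ are projective. Two of the indices coincide, so by \eqref{LS} all $F_{i_j}$ are $S$-periodic. They are then summands of $Q$, contrary to the definition of $\cN$.

Fix a monomorphism $\varepsilon:F\to I$ with $I\in\T$. Projectives are injective, so every element of $\cN$ factors through $\varepsilon$. By the claim, a product of $r+1$ elements has the form $\beta\varepsilon$ with $\beta:I\to L^{r+1}F$ radical. A product of $(n+1)(r+1)$ elements therefore factors through a composite of $n$ radical morphisms
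$$I\to L^{r+1}I\to\cdots\to L^{n(r+1)}I.$$
By \eqref{LS} and Serre nilpotence, it is zero for large $n$.

\emph{Step 2. Two filtrations.} Put $F^0=F$, and define $F^{j+1}\subseteq F$ by
$$LF^{j+1}=\sum_{x\in\cN}x(F^j).$$
It suffices to sum over a basis of $\cN$, so $F^{j+1}\in\cA$. By induction the $F^j$ decrease, and by Step 1 they reach zero. They are stable under $\End F$, so $F^j=Q^j\oplus F'^j$ for filtrations $Q^\bullet$ of $Q$ and $F'^\bullet$ of $F'$.

Let $J$ be the radical of $\End Q$, and let $J^jQ$ be the sum of the images of the elements of $J^j$. This is a second filtration of $Q$, stable under $\End Q$. Any isomorphism $Q\to LQ$ carries $J^jQ$ onto $L(J^jQ)$, and any morphism $Q\to LQ$ is an endomorphism followed by such an isomorphism. Hence
\begin{equation}\label{Jfil}
x(J^jQ)\subseteq L(J^jQ)\qquad\text{for all }x:Q\to LQ.
\end{equation}

\emph{Step 3. The lifting.} By Lemma \ref{two}, choose a lifting $s'$ on $F'$ adapted to $F'^\bullet$, and a lifting $s_Q$ on $Q$ adapted to both $Q^\bullet$ and $J^\bullet Q$. As $k$ is perfect, $\End Q=E\oplus J$ for a separable subalgebra $E$. The maps $NQ\to\Om'Q$ respecting both filtrations form an $E$-bimodule $W$. By \eqref{filt}, $d_{s_Q}$ restricts to a derivation $E\to W$, and this is inner because $E$ is separable. After altering $s_Q$ by an element of $W$ we have $d_{s_Q}(E)=0$, and $s_Q$ is still adapted to both filtrations. Put $s=s_Q\oplus s'$. It is adapted to $F^\bullet$.

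\emph{Step 4. Verification.} Let $a\in\End F$. By \eqref{defect} we must prove that $d_s(a)\iota:\Om F\to\Om'F$ is zero. We apply the test \eqref{test} to its four components with respect to $F=Q\oplus F'$.

For a component other than $\Om Q\to\Om'Q$, we need only consider those $\gamma$ which land in its source and those $\delta$ which factor through the projection onto its target. Then the component $Q\to LQ$ of $x_{\gamma,\delta}$ is zero. So $x_{\gamma,\delta}\in\cN$, and it maps $F^j$ into $LF^{j+1}$. By \eqref{filt}, $d_s(a)$ maps $NF^j$ into $\Om'F^j$. Lemma \ref{trace} with $e=0$ shows that the trace vanishes.

The remaining component is $d_{s_Q}(b)\iota$, where $b\in\End Q$ is the corresponding component of $a$. Since $d_{s_Q}(E)=0$, we may assume $b\in J$. By \eqref{filt}, $d_{s_Q}(b)$ maps $N(J^jQ)$ into $\Om'(J^{j+1}Q)$. In view of \eqref{Jfil}, Lemma \ref{trace} applies to the filtration $J^\bullet Q$ with $e=1$, for all $\gamma$ and $\delta$. So this component is zero as well.
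\end{proof}

\subsection{} {\bf Proof of Theorem 4.1.} We look for morphisms $\eta_F:\Om F\to\Om'F$, with $F$ in a skeleton of $\cA$, such that
\begin{equation}\label{system}
(\eta_F)_*\mu_F=\mu'_F,\qquad \Om'(a)\,\eta_F=\eta_G\,\Om(a)\quad\text{for all }a:F\to G.
\end{equation}
This is a system of linear equations over $k$, each involving finitely many scalar unknowns. Such a system is solvable if all its finite subsystems are.

A finite subsystem involves finitely many objects $F_1,\dots,F_n$. To their direct sum, add enough $S$-translates of its $S$-periodic projective summands to obtain an object $F$ as in Proposition \ref{key}. The resulting $\eta(s)$ commutes with $\End F$. In particular it is diagonal, and its components at the $F_i$ commute with all morphisms between these objects. They carry $\mu_{F_i}$ to $\mu'_{F_i}$, by Lemma \ref{res}$(ii)$ and naturality of $\mu$ and $\mu'$. Thus \eqref{system} has a solution $\eta$.

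For $X\in\T$ indecomposable, $\eta_X$ induces an isomorphism on tops by \eqref{simple}, so it is an isomorphism. Taking presentations, we see that $\eta$ is a natural isomorphism on $\cA$.

It remains to compare the triangles. Let \eqref{tri} belong to the first triangulation, and complete $g$ to a triangle
$$\Om'Z\stackrel{u'}\longrightarrow X'\stackrel{f'}\longrightarrow Y\stackrel g\longrightarrow Z$$
of the second. Let $F=\operatorname{Coker}g$, and let $i,i',q$ be as in \eqref{heller}. Choose $\theta_0:X\to X'$ with $f'\theta_0=f$, and write $\theta_0i=i'\varphi$. Then $\varphi_*\mu_F=\mu'_F=(\eta_F)_*\mu_F$. By 2.2, $\varphi-\eta_F=\psi i$ for some $\psi:X\to\Om'F$. The morphism $\theta=\theta_0-i'\psi$ satisfies $f'\theta=f$ and $\theta i=i'\eta_F$, so it is invertible by the five lemma. Moreover
$$\theta u=i'\eta_F\,\Om q=i'\,\Om'q\,\eta_Z=u'\eta_Z.$$
Hence $(u\eta_Z^{-1},f,g)$ is isomorphic to the second triangle, and $(\operatorname{Id},\eta)$ is a triangle equivalence. \hfill$\blacksquare$

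\begin{rem}
Isolated objects must be excluded. The stable category of a self-injective Nakayama algebra of Loewy length two is semisimple, and a permutation of its simple objects need not commute with $\Om$. Also, the theorem concerns triangulations only. We do not claim that equivalences lift to enhancements, which in general are not unique (see [RSV]).
\end{rem}

\vskip10pt

\section{\bf Stable equivalences and derived equivalences}

We now exhibit classes of Serre nilpotent categories and apply Theorem \ref{main} to them.

\subsection{} Two cases are immediate.

\begin{lem}\label{easy}
$(i)$ If for every $X$ one has $\Hom(X,S^nX)=0$ for $n\gg0$, then $\T$ is Serre nilpotent and has no isolated objects.

$(ii)$ If every object is $S$-periodic, then $\T$ is Serre nilpotent.
\end{lem}

\begin{proof}
In $(i)$ nilpotence is clear. An isolated object $X$ satisfies $X\cong S^{-1}X$, because $\Hom(S^{-1}X,X)\ne0$, and the hypothesis excludes this. In $(ii)$ the chains involve only finitely many indecomposables, and the radical of the endomorphism algebra of their sum is nilpotent.
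\end{proof}

Part $(ii)$ covers all categories with finitely many indecomposables, and the stable categories of maximal Cohen-Macaulay modules over isolated hypersurface singularities. The two parts together cover every CY or fractionally CY category in which the spaces $\bigoplus_n\Hom(X,Y[n])$ are finite-dimensional.

\subsection{} An algebra $A$ satisfies (Fg) if its Hochschild cohomology ring $\HH^*(A)$ is noetherian and $\Ext^*_A(X,Y)$ is a finitely generated module over it for all modules $X,Y$ ([EHSST]). Group algebras of finite groups and of finite group schemes satisfy (Fg), by [Ev] and [FS], and so do their blocks.

For symmetric $A$ we have $S=\Om$, so Serre nilpotence is a statement on products in negative Tate cohomology, a subject begun by Benson and Carlson [BC]. The second half of the next proof uses a standard device with Koszul objects; compare Carlson [Ca].

\begin{prop}\label{fg}
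If $A$ is self-injective and satisfies {\rm(Fg)}, then $A\smod$ is Serre nilpotent.
\end{prop}

\begin{proof}
The even part $H$ of $\HH^*(A)$ is a finitely generated commutative algebra, over which the Ext modules are finitely generated. Choose $\zeta_1,\dots,\zeta_c\in H$ of a common degree $e>0$ with $H/(\zeta_1,\dots,\zeta_c)$ finite-dimensional. Each $\zeta_i$ acts on $A\smod$ as a natural transformation $\operatorname{Id}\to[e]$ commuting with the shift. Let $X$ be a module of length $\ell$ without projective summands, and consider a chain of radical morphisms $X\to S^mX\to S^{2m}X\to\cdots$.

Grouping the morphisms $e$ at a time gives radical morphisms $w_j:Y_j\to Y_{j+1}$, with $Y_j=S^{mej}X$. Since $S=\Om\nu$, we have $Y_j[mej]\cong\nu^{mej}X$. Thus
$$(\zeta_i^m\circ w_j)[mej]:\ \nu^{mej}X\longrightarrow\nu^{me(j+1)}X$$
is a radical morphism between modules of length $\ell$ without projective summands. It is represented by a radical homomorphism of modules. By the Harada-Sai lemma ([ARS], VI.1), any $r=2^\ell$ consecutive such morphisms have composite zero. Put $\xi_i=\zeta_i^{mr}$. By naturality of $\zeta_i$ we conclude that $\xi_i\circ u=0$ for every $i$, whenever $u$ is a composite of $r$ consecutive $w_j$.

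Complete $\xi_i$ to a triangle $K_i\to A\to A[mre]$ in the derived category of $A$-bimodules. The complex $K_i$ is perfect on each side. So tensoring with it gives an endofunctor of $A\smod=D^b(A\mbox{-mod})/K^b(\operatorname{proj}A)$, again denoted by $K_i$, with a natural transformation $\kappa_i:K_i\to\operatorname{Id}$. A morphism killed by $\xi_i$ factors through $\kappa_i$.

Let $u_1,\dots,u_c$ be consecutive composites as above, the last one ending in $V$. Factor $u_i$ through $\kappa_i$. By naturality of the $\kappa_i$ and induction, $u_c\cdots u_1$ factors through $V'=K_1K_2\cdots K_cV$. The long exact sequences show that the $H$-module $\Ext_A^*(A/\operatorname{rad}A,V')$ is finitely generated and is killed by a power of each $\xi_i$. It is therefore finite-dimensional. So the complex $V'$ has finite injective dimension, and it is zero in $A\smod$. Hence the first $cre$ morphisms of the chain have composite zero.
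\end{proof}

\begin{thm}\label{stable}
Let $A$ be a self-injective algebra over a perfect field which satisfies {\rm(Fg)} and has no block of Loewy length two. For instance, $A$ may be a block of Loewy length at least three of a finite group or of a finite group scheme. Let $B$ be any self-injective algebra. Then every stable equivalence $\Phi:A\smod\to B\smod$ is a triangle equivalence. In particular:

$(i)$ $\Phi\Om_A\cong\Om_B\Phi$ and $\Phi\nu_A\cong\nu_B\Phi$ as functors;

$(ii)$ $\Phi$ induces isomorphisms of Tate cohomology algebras $\widehat{\Ext}{}^*_A(X,X)\cong\widehat{\Ext}{}^*_B(\Phi X,\Phi X)$;

$(iii)$ $A\smod$ is CY if and only if $B\smod$ is, and then their CY dimensions agree.
\end{thm}

\begin{proof}
Combine Theorem \ref{main}, Proposition \ref{fg} and 2.4. For $(i)$ and $(iii)$, recall that every linear equivalence commutes with the Serre functors.
\end{proof}

\subsection{} We turn to derived categories. An algebra is \emph{triangular} if its Ext-quiver has no oriented cycles.

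\begin{cor}\label{derived}
Let $\T$ be $D^b(\coh\mathcal X)$ for a connected smooth projective variety $\mathcal X$ of positive dimension, or $D^b(A\mbox{\rm-mod})$ for a triangular algebra $A$ without simple blocks. Then every linear equivalence from $\T$ to an algebraic triangulated category is a triangle equivalence.

In particular, every linear equivalence $D^b(\coh\mathcal X)\to D^b(\coh\mathcal Y)$, with $\mathcal Y$ smooth and projective, is a Fourier-Mukai transform. Every linear equivalence $D^b(A\mbox{\rm-mod})\to D^b(B\mbox{\rm-mod})$, with $B$ triangular, is given by a two-sided tilting complex.
\end{cor}

\begin{proof}
In both cases the heart has finite global dimension. To apply Lemma \ref{easy}$(i)$, it thus suffices to find $n$ with $S^nD^{\le0}\subseteq D^{\le-1}$. For $\mathcal X$ this is clear from $S=-\otimes\omega[\dim\mathcal X]$.

For $A$ we need that a power of the right exact functor $\nu=DA\otimes_A-$ vanishes on modules. Number the simple modules so that the composition factors of $I(j)/\operatorname{soc}I(j)$ have indices less than $j$, where $I(j)$ is the injective hull of the $j$-th one. If the top of $M$ involves only indices $\le i$, then $\nu M$ is a quotient of a sum of modules $I(j)$ with $j\le i$. Those $I(j)$ which are simple are not projective, so their image is a direct summand killed by $\nu$. The top of a complement involves only indices $<i$. Induction gives the assertion.

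The last statements follow from the corresponding theorems for triangle equivalences, due to Orlov [Or] and Chen [Ch2].
\end{proof}

\vskip10pt

\section{\bf A stable equivalence which does not preserve the CY property}

This section shows that Serre nilpotence cannot be removed from Theorem \ref{main}, even for stable categories. Until Remark \ref{last}, $k$ is algebraically closed of characteristic two.

\subsection{} Fix distinct scalars $\lambda_1,\dots,\lambda_6$. Consider the quiver with vertices $0,1,\dots,6$ and arrows $a_i:0\to i$, $b_i:i\to0$ for $1\le i\le6$. Paths are composed from right to left. For $c\in k^6$, let $\La_c$ be the quotient of its path algebra by all paths of length five and the relations
$$b_ia_i=x+\lambda_i^4y,\qquad a_ib_i=c_i\,a_iyb_i\qquad(1\le i\le6).$$
Here $x$ and $y$ are the linear combinations of $b_1a_1$ and $b_2a_2$ determined by the first relation for $i=1,2$. These algebras are six-armed analogues of the deformed preprojective algebras of type $D_4$ in [BES].

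Put $x_i=b_ia_i$ and $z_i=a_iyb_i$. The relations give $a_ix_i=0=x_ib_i$. Hence $x^2=y^2=xy+yx=0$, and $a_jyb_i=0$ for $j\ne i$, since $y$ is a combination of $x_i$ and $x_j$. So $\La_ce_0$ and $\La_ce_i$ are spanned respectively by
$$e_0,\ x,\ y,\ xy,\ a_j,\ a_jy\quad(1\le j\le6),\qquad\quad e_i,\ b_i,\ yb_i,\ z_i,\ a_jb_i\quad(j\ne i).$$
These are bases, because the following two representations satisfy the relations. The first has $R=k[x,y]/(x^2,y^2)$ at $0$ and $R/x_jR$ at $j$, with $a_j$ the projection and $b_j$ multiplication by $x_j$. The second has the listed symbols as a basis, and the only non-zero actions of arrows are, for $j\ne i$,
$$b_i\cdot e_i=b_i,\quad a_j\cdot b_i=a_jb_i,\quad a_i\cdot b_i=c_iz_i,\quad b_j\cdot a_jb_i=(\lambda_i+\lambda_j)^4yb_i,\quad a_i\cdot yb_i=z_i.$$
Thus $\dim\La_c=70$, and the socles of the indecomposable projectives are spanned by $xy$ and by the $z_i$. The linear form with value $1$ on these elements and $0$ on the other basis elements is a Frobenius form. Pairing the arrows with the basis, one finds that its Nakayama automorphism $\sigma$ fixes the idempotents and that
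$$\sigma(a_i)=a_i+c_ia_iy,\qquad\sigma(b_i)=b_i+c_iyb_i.$$
We have $\sigma(x_i)=x_i$ and $\sigma^2=1$. So $\nu$ is the twist $M\mapsto{}_\sigma M$.

\begin{thm}\label{example}
Let $c=(1,0,0,0,0,0)$.

$(i)$ The algebra $\La_0$ is symmetric, so $\La_0\smod$ is CY, with $S\cong[-1]$.

$(ii)$ The algebras $\La_0$ and $\La_c$ are stably equivalent.

$(iii)$ Every non-zero object of $\La_c\smod$ is a $(-1)$-th CY object, but $\La_c\smod$ is not a CY category.
\end{thm}

Part $(i)$ is clear, since $\sigma=1$ for $c=0$. For the rest we describe $\La_c\smod$, for arbitrary $c$, in terms of sheaves on a weighted projective line.

\subsection{} Give $a_i$ degree $0$ and $b_i$ degree $1$. Then $\La_0$ is graded, with socle in degree $2$. Let $\cD$ be the stable category of graded $\La_0$-modules, with grading shift $X(j)_n=X_{n+j}$. Its Serre functor is $(2)[-1]$. Graded modules are the same as modules over the covering algebra $\widetilde\La$. This has vertices $(v,n)$, $n\in\mathbb Z$, arrows $a_{i,n}:(0,n)\to(i,n)$ and $b_{i,n}:(i,n)\to(0,n+1)$, and the lifted relations.

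\begin{lem}\label{heart}
The category $\cD$ is triangle equivalent to $D^b(\cH)$, where $\cH=\coh\mathbb X$ for a weighted projective line $\mathbb X$ with six points of weight three. Moreover $\cH(1)=\cH[1]$, and $X(2)\cong\tau X[2]$ for all $X$.
\end{lem}

\begin{proof}
Since $\La_0$ is symmetric with socle in degree $2$, $\widetilde\La$ is the repetitive algebra of its full subalgebra $B$ on the vertices $(v,0),(v,1)$; see [Ch1]. As $B$ is triangular, $\cD\simeq D^b(B\mbox{-mod})$ by Happel's theorem [Hap].

Let $\mathbb X$ have homogeneous coordinate ring $k[x,y,X_1,\dots,X_6]/(X_i^3-x-\lambda_i^4y)$. We use the notation of [GL], so that $\deg X_i=\vec x_i$ and $\vec c=3\vec x_i$. Let $U_i$ be the simple sheaf $\operatorname{Coker}(X_i:\cO(2\vec x_i)\to\cO(\vec c\,))$, and put
$$T=\cO\oplus\bigoplus_i\cO(\vec x_i)\oplus\cO(\vec c\,)\oplus\bigoplus_iU_i.$$
The space $\Hom(\cO(\vec z\,),U_i)$ is one-dimensional if the coefficient of $\vec x_i$ in $\vec z$ is divisible by $3$, and zero otherwise. By Serre duality, $\Ext^1(U_i,\cO(\vec z\,))\ne0$ only if this coefficient is $2$ modulo $3$. It follows that $T$ is rigid. It generates the canonical tilting bundle, so it is a tilting sheaf.

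The maps $X_i:\cO\to\cO(\vec x_i)$, $X_i^2:\cO(\vec x_i)\to\cO(\vec c\,)$ and $\cO(\vec c\,)\to U_i$ generate $\End T$ and satisfy the relations of $B$. Both algebras have dimension $70$, so they are isomorphic. Since $D^b(\cH)$ is self-dual, we get $\cD\simeq D^b(\cH)$. Comparing Serre functors gives $X(2)\cong\tau X[2]$.

Every triangle autoequivalence takes $\cH$ to a shift of itself (cf.\ [LM]). Indeed, the dualizing sheaf has non-zero degree, so the $\tau$-periodic indecomposables are the shifts of torsion sheaves. Also, for a non-zero bundle $E$ and a non-zero torsion sheaf $U$, one has $\Hom(E,\tau^jU[n])\ne0$ for some $j$ exactly when $n=0$. So all indecomposables of $\cH$ are shifted by the same amount. For the autoequivalence $(1)$ this amount is $1$, because $\cH(2)=\cH[2]$.
\end{proof}

We view $\cH$ as a full subcategory of $\cD$ closed under isomorphisms. Since $\cH$ is hereditary, for $X,Y\in\cH$ we have
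\begin{equation}\label{vanish}
\cD(X,Y(j)[n])=0\qquad\text{unless }j+n\in\{0,1\}.
\end{equation}

\subsection{} Let $\La_c^{\ge n}$ be the span of the paths containing at least $n$ arrows $b_i$. Then $\gr\La_c=\La_0$ and $\gr\sigma=1$. A \emph{filtered module} is a $\La_c$-module $Z$ with a finite decreasing filtration $Z^n$, $n\in\mathbb Z$, going from $Z$ to $0$, such that $\La_c^{\ge m}Z^n\subseteq Z^{m+n}$. Every module admits such a filtration, and $\gr Z$ is a graded $\La_0$-module.

We construct a functor in the opposite direction. It is the push-down along a non-Galois covering, of the kind used by Riedtmann [Ri] for non-standard algebras. Let $W=\bigoplus_{n\in\mathbb Z}\La_c\varepsilon_n$ be the free left module on symbols $\varepsilon_n$. Let the idempotent at $(v,n)$ act on the right as the projection onto $\La_ce_v\varepsilon_n$, and put
$$w\varepsilon_n\cdot a_{i,n}=w\,\sigma^n(a_i)\,\varepsilon_n,\qquad w\varepsilon_{n+1}\cdot b_{i,n}=w\,\sigma^n(b_i)\,\varepsilon_n.$$
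This defines a right $\widetilde\La$-module, because $\sigma(x_i)=x_i$ and $\sigma(a_i)b_i=0$. The submodules $W^m=\bigoplus_n\La_c^{\ge m-n}\varepsilon_n$ filter $W$, with $\gr W=\widetilde\La$. Each $W^m/W^{m+1}$ is a projective right module, and the filtration is finite at each vertex. So it splits as a filtration of right modules. Consequently
$$\pi X=W\otimes_{\widetilde\La}X$$
is an exact functor from graded $\La_0$-modules to filtered $\La_c$-modules, and $\gr\pi X=X$ naturally. It takes an indecomposable projective to some $\La_ce_v$ with a shifted filtration. In particular it induces a triangle functor $\cD\to\La_c\smod$.

\begin{lem}\label{ss}
Let $X\in\cH$, and let $Z$ be a filtered module with $\gr Z\in\cH$. Let $H^j\subseteq\sHom(\pi X,Z)$ consist of the classes of maps which raise the filtration by at least $j$. Then $H^0=\sHom(\pi X,Z)$ and $H^2=0$, and $\gr$ induces isomorphisms
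$$H^j/H^{j+1}\cong\cD(X,(\gr Z)(j)),\qquad j=0,1.$$
\end{lem}

\begin{proof}
Let $P_\bullet$ be a complete graded projective resolution of $X$. The complex $\Hom(\pi P_\bullet,Z)$ has $\sHom(\pi X,Z)$ as its cohomology in degree zero. Filter it by the amount by which a map raises the filtration. This filtration is finite in each degree, and it induces the filtration $H^\bullet$. The $j$-th graded piece has $n$-th cohomology $\cD(X,(\gr Z)(j)[n])$. In the associated spectral sequence every differential raises $n$ by one and $j$ by at least one. By \eqref{vanish} all differentials vanish, and the assertion follows.
\end{proof}

The modification in the next proof is modelled on Langton's method of semistable reduction [La].

\begin{lem}\label{dense}
Every $\La_c$-module $Z$ has a filtration with $\gr Z\in\cH$. For any such filtration, $Z\cong\pi(\gr Z)$ in $\La_c\smod$.
\end{lem}

\begin{proof}
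Start with any filtration. Suppose that the non-projective indecomposable summands of $\gr Z$ lie in $\cH[l],\dots,\cH[m]$, with $l<m$. Write $\gr Z=X\oplus R$, where $X$ is the sum of those in $\cH[l]$. Let $Z'^n\subseteq Z^n$ be the preimage of $R_n$. This is a new filtration, and its associated graded module fits into an exact sequence
$$0\longrightarrow X(1)\longrightarrow\gr'Z\longrightarrow R\longrightarrow0.$$
As $X(1)\in\cH[l+1]$, the non-projective summands of $\gr'Z$ lie in $\cH[l+1],\dots,\cH[m]$. After finitely many steps we have $\gr Z\in\cH[m]=\cH(m)$, and it only remains to reindex.

Now let $\gr Z\in\cH$, and let $X$ be its non-projective part. By Lemma \ref{ss} there is a filtered map $f:\pi X\to Z$ such that $\gr f$ is a stable isomorphism. Then $\gr f$ is a split monomorphism with projective cokernel. Hence $f$ is injective and $\gr\operatorname{Coker}f$ is projective. Lifting generators and comparing dimensions, we see that $\operatorname{Coker}f$ is projective.
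\end{proof}

\subsection{} The last ingredient is that $\sigma$ need not be stably inner in the sense of Ivanov and Volkov [IV]. Let $V_n$ be the space of polynomials of degree at most $n$ in a variable $t$, with $V_{-1}=0$.

\begin{lem}\label{notinner}
If $\nu\cong\operatorname{Id}$ on $\La_c\smod$, then there is a polynomial $G\in V_4$ with $c_j=G(\lambda_j)$ for all $j$.
\end{lem}

\begin{proof}
For $n=-1,0$ define a module $M_n$ by $e_0M_n=V_n\oplus V_{n+4}$, $e_iM_n=V_{n+1}\oplus k$, and
$$a_i(f,g)=\big((t+\lambda_i)f,\ g(\lambda_i)\big),\qquad b_i(p,\alpha)=\big(0,\ (t+\lambda_i)^3p\big).$$
The relations hold: $x$ and $y$ send $(f,g)$ to $(0,t^4f)$ and $(0,f)$, while $a_ib_i$ and $yb_i$ act as zero. Write $M=M_{-1}$ and $M'=M_0$. For $w\in V_1$, multiplication by $w$ on polynomials and by $w(\lambda_i)$ on $k\subseteq e_iM$ defines a homomorphism $m_w:M\to M'$. We have ${}_\sigma M=M$. On ${}_\sigma M'$ the action of $b_i$ is unchanged, and $a_i$ acts by
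$$(f,g)\mapsto\big((t+\lambda_i)f,\ g(\lambda_i)+c_if\big).$$

Place the first summands in degree $0$ and the second ones in degree $1$. In all three modules the part of degree $1$ is the submodule generated by the images of the $b_i$. So every homomorphism between them respects it, and induces a homomorphism of the graded modules $M$, $M'$. We call this its \emph{leading term}.

A graded endomorphism of $M_n$ is a scalar. Indeed, its transpose on $DV_{n+4}$ has the six evaluations at the $\lambda_i$ as eigenvectors. Any $n+5\le5$ of these form a basis, so it is a scalar on $V_{n+4}$. The arrows exhibit each of the other summands as a subspace or a quotient of $V_{n+4}$.

Next we describe the maps $M\to M'$ which factor through a projective. Define $\psi_i:M\to\La_ce_i$ by
$$g\mapsto g(\lambda_i)\,yb_i\ \text{ on }e_0M,\qquad(p,\alpha)\mapsto\alpha z_i\ \text{ on }e_iM,\qquad(p,\alpha)\mapsto\frac{p}{\lambda_i+\lambda_j}\,a_jb_i\ \text{ on }e_jM,$$
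for $j\ne i$. By the formulas of 6.1 these are homomorphisms. Together they are injective on $\operatorname{soc}M=\bigoplus_i(0\oplus k)$, so they embed $M$ in an injective module. Hence any map in question is a sum $\sum_i\rho_i\psi_i$, with $\rho_i:\La_ce_i\to M'$. If $\rho_i(e_i)=(p,\alpha)$, then $\rho_i\psi_i$ kills the part of degree $1$. It sends $(1,0)\in e_jM$ to $(0,(\lambda_i+\lambda_j)^2p(\lambda_j))$, also for $j=i$. We conclude:

$(*)$ A map $M\to M'$ factoring through a projective has leading term zero, and there is a $G\in V_3$ such that it sends $(1,0)\in e_jM$ to $(0,G(\lambda_j))$ for all $j$.

Suppose that a natural isomorphism $\nu\to\operatorname{Id}$ is represented by $\eta:M\to M$ and $\eta':{}_\sigma M'\to M'$. Then $(*)$ applies to $\eta'm_w-m_w\eta$; let $G_w\in V_3$ be the polynomial it provides. The leading terms of $\eta$ and $\eta'$ are scalars, and they are equal by $(*)$. They are non-zero, since $\eta$ is a stable automorphism of a non-projective module. So we may assume that they equal $1$. Write
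$$\eta(1,0)=(1,h_j)\ \text{ on }e_jM,\qquad\eta'(1,0)=(1,f_0)\ \text{ on }e_0M',\qquad\eta'(p,0)=(p,\ell_j(p))\ \text{ on }e_jM',$$
with $h_j\in k$, $f_0\in V_4$ and $\ell_j\in DV_1$. Since $\eta'$ commutes with $a_j$,
$$\ell_j(t+\lambda_j)+c_j=f_0(\lambda_j).$$
By the definition of $G_w$, we have $\ell_j(w)+w(\lambda_j)h_j=G_w(\lambda_j)$. Taking $w=t$ and $w=1$ gives
$$\ell_j(t+\lambda_j)=G_t(\lambda_j)+\lambda_jG_1(\lambda_j).$$
Hence $G=f_0+G_t+tG_1$ has the required property.
\end{proof}

\subsection{} {\bf Proof of Theorem 6.1.} Let $\mathcal C$ be the category with the objects of $\cH$, morphism spaces $\cD(X,Y)\oplus\cD(X,Y(1))$, and composition
$$(f',g')(f,g)=(f'f,\ g'f+f'(1)g).$$
It does not depend on $c$. By Lemma \ref{ss}, each $g\in\cD(X,Y(1))$ corresponds to a unique $\hat g\in H^1\subseteq\sHom(\pi X,\pi Y)$. Send $(f,g)$ to $\pi f+\hat g$. This respects composition, because $\gr$ does and $H^2=0$. The resulting functor $\mathcal C\to\La_c\smod$ is fully faithful by Lemma \ref{ss} and dense by Lemma \ref{dense}. This holds for every $c$, which proves $(ii)$.

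Filter a module $Z$ so that $\gr Z\in\cH$. The same filtration on ${}_\sigma Z$ has the same associated graded module. So $\nu Z\cong Z$ in the stable category by Lemma \ref{dense}, that is, $SZ\cong Z[-1]$.

Suppose that $S\cong[d]$, and put $n=d+1$. Then $[n]$ fixes all objects. Reindexing the filtration and using Lemmas \ref{dense} and \ref{heart}, we get
$$\pi\cO\cong(\pi\cO)[2n]\cong\pi\big(\cO[2n](-2n)\big)\cong\pi(\tau^{-n}\cO).$$
Objects isomorphic in $\mathcal C$ are isomorphic in $\cH$, so $\tau^n\cO\cong\cO$. This forces $n=0$, and hence $\nu\cong\operatorname{Id}$. By Lemma \ref{notinner}, some polynomial of degree at most four takes the value $1$ at $\lambda_1$ and vanishes at $\lambda_2,\dots,\lambda_6$. This contradiction proves $(iii)$. \hfill$\blacksquare$

\begin{rem}\label{last}
$(i)$ The stable categories of $\La_0$ and $\La_c$ are not triangle equivalent. By Theorem \ref{main} they are not Serre nilpotent.

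$(ii)$ In characteristic different from two, the second question of [CZ] has an elementary negative answer, which may well be known. Let $A$ be the exterior algebra on two generators $x,y$. Its Nakayama automorphism is $-1$ on the generators. Its non-projective indecomposable modules have radical square zero, so they are gradable and are fixed by $\nu$. They are thus $(-1)$-th CY. However, $A/Ax$ has stable endomorphism algebra $k[\epsilon]/(\epsilon^2)$, on which $\nu$ acts by $\epsilon\mapsto-\epsilon$. So $\nu\not\cong\operatorname{Id}$. As the simple module is not $\Om$-periodic, $A\smod$ is not CY.

$(iii)$ Our counterexample to the first question depends on the characteristic being two. In other characteristics we prove the invariance of the CY property only under the hypotheses of Theorem \ref{main}.
\end{rem}

\vskip20pt

\end{document}
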